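# Counting the unstable modes of shear flows on the β-plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lin, Yang and Zhu determined the unstable wave numbers of a single cosine jet on the β-plane. We prove an exact formula for the number of unstable modes of a large class of shear flows. The class allows any number of inflection values, and it contains generic monotone flows and all flows of class $\mathcal K^+$. For $\mathcal K^+$ the formula involves only regular Sturm–Liouville eigenvalues and needs no spectral hypothesis. For a cosine profile with any number of jets we show that the unstable set is a union of bands, one for each eigencurve. We also determine the exact unstable region of the eastward Bickley jet.

## 1. Introduction

Let $I=[y_1,y_2]$, and let $U\in C^3(I)$ have finitely many critical points. For a wave number $\alpha>0$ put

$$q=\beta-U'',\qquad G=(-\partial_y^2+\alpha^2)^{-1},\qquad B=U-qG\quad\text{on }L^2(I),$$

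where $G$ has Dirichlet boundary conditions. The linearized vorticity equation is $\partial_t\omega=-i\alpha B\omega$. With $\phi=G\omega$, the equation $B\omega=c\omega$ is the Rayleigh–Kuo equation

$$(U-c)(-\phi''+\alpha^2\phi)=q\phi .$$

Let $N(\alpha)$ be the total algebraic multiplicity of the eigenvalues of $B$ with $\operatorname{Im}c>0$. The flow is *unstable* at $\alpha$ if $N(\alpha)>0$, and *stable* otherwise. Replacing $(U,\beta)$ by $(-U,-\beta)$ does not change $N$, so **we assume $\beta\ge0$** unless stated otherwise.

Whenever $c$ is real and $q/(U-c)$ is bounded, let $\lambda_1(c)<\lambda_2(c)<\cdots$ be the Dirichlet eigenvalues of

$$L_c=-\partial_y^2-\frac{q}{U-c}.$$

A nonconstant flow is in class $\mathcal K^+$ if, for each $\beta\in\operatorname{Ran}U''$, we have $q=K_\beta(y)(U-U_\beta)$ with $U_\beta$ constant and $K_\beta$ between two positive constants.

### 1.1 Previous results

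For $\beta=0$, Lin [10] found the sharp instability criterion in class $\mathcal K^+$, and Lin and Xu [13] counted the unstable modes. Flows with several inflection values are treated in [1, 11, 18]. Hirota, Morrison and Hattori [6] proved that an analytic, strictly monotone flow with simple inflection points is stable exactly when a conserved quadratic form of Barston [2] is semidefinite.

For $\beta\neq0$ there are Rossby waves with speeds outside $\operatorname{Ran}U$, and these criteria fail. The strongest results I know are those of Lin, Yang and Zhu [14], cited here in the arXiv numbering.

* **Theorem 3.1 of [14].** In class $\mathcal K^+$, $N(\alpha)+k_i^{\le0}$ equals the number of eigenvalues of $L_{U_\beta}$ below $-\alpha^2$. Here $k_i^{\le 0}$ counts the nonpositive energy directions in the neutral generalized eigenspaces, including the singular ones.
* **Theorem 4.2 of [14].** For $U=(1+\cos\pi y)/2$ on $[-1,1]$ and $|\beta|<\pi^2/2$, the flow is unstable exactly when $\Lambda_\beta<\alpha^2<3\pi^2/4$. Here $\Lambda_\beta=\sup_{c\notin(0,1)}\max(0,-\lambda_1(c))$.
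* **Remark 4.6 of [14].** The analogous interval is sharp for other $\mathcal K^+$ flows under four hypotheses: (i) $L_{U_\beta}$ has exactly one negative eigenvalue; (ii) singular neutral modes occur only at the ends of $\operatorname{Ran}U$; (iii) the eigenvalues of the singular operators there are bounded below; (iv) $\lambda_1$ is continuous up to those ends.

Later, Lin, Wei, Zhang and Zhu [12] analysed the eigencurves near the ends of $\operatorname{Ran}U$ and counted real eigenvalues. Constantin, Germain, Lin and Zhu [4] applied the index method to the 3-jet on the sphere. Sufficient conditions for instability are given in [5, 19], and sinusoidal flows are studied near their regular neutral modes in [20].

### 1.2 New results

Our hypothesis is

$$q=K(y)\,P(U),\qquad 0<\inf K\le\sup K<\infty,\qquad P\neq0\text{ a real polynomial}.\tag{H}$$

It holds in each of the following cases:

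* $U\in\mathcal K^+$, with $\deg P\le1$;
* $U'\ne0$ on $I$ and $\beta$ is a regular value of $U''$, hence for almost every $\beta$;
* $U''=g(U)$ with $g\not\equiv\beta$ analytic near $\operatorname{Ran}U$, for example $\tanh y$ or $\pm\operatorname{sech}^2y$ in any channel.

By absorbing factors into $K$, we may assume that all the distinct roots $c_j$ of $P$ lie in $\operatorname{Ran}U$. We call (H) *nondegenerate* if the roots are simple and $P(U_{\min})\ne0$.

Put $\sigma_j=1$ if $P$ changes from negative to positive at $c_j$, $\sigma_j=-1$ if it changes from positive to negative, and $\sigma_j=0$ otherwise. Define

$$\kappa(\alpha)=\sum_{\sigma_j=1}\#\{n:\lambda_n(c_j)<-\alpha^2\}-\sum_{\sigma_j=-1}\#\{n:\lambda_n(c_j)\le-\alpha^2\}.$$

On $(-\infty,U_{\min})$ the functions $f_n=\lambda_n+\alpha^2$ are analytic, and they have positive limits at $-\infty$. Suppose $f_n(c)=\rho(c-c_0)^\ell+\cdots$ at a zero $c_0$, with $\rho\neq0$. The *weight* of this zero is

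$$\lceil \ell/2\rceil\ \text{ if }\rho P(c_0)>0,\qquad \lfloor \ell/2\rfloor\ \text{ if }\rho P(c_0)<0 .$$

Let $R(\alpha)$ be the sum of the weights of all zeros of all the $f_n$.

For real $c$ let $\mathcal N_c$ be the space of $\phi\in H^2\cap H^1_0$ such that

$$F:=\frac{\phi}{U-c}\in L^2,\qquad -\phi''+\alpha^2\phi=qF.$$

Let $S(\alpha)$ be the sum, over $c\in\operatorname{Ran}U$ with $P(c)\ne0$, of the maximal dimension of a subspace of $\mathcal N_c$ on which $P(c)\int q|F|^2\le0$.

**Theorem 1.** *Assume (H).*

*(a) The set $\mathcal E$ of $\alpha>0$ for which $B$ has an eigenvalue in $\operatorname{Ran}U$ is finite. For $\alpha\notin\mathcal E$,*
$$N(\alpha)=\kappa(\alpha)-R(\alpha).$$

*(b) If (H) is nondegenerate, then $N=\kappa-R-S$ for every $\alpha>0$. Only $U_{\min}$ and the critical values of $U$ can contribute to $S$.*

*(c) If (H) is nondegenerate, the flow is unstable at some wave number if and only if $\lambda_1(c_j)<0$ for some $j$. In that case put $\alpha_*^2=-\min_j\lambda_1(c_j)$. The flow is stable for $\alpha\ge\alpha_*$ and unstable on some interval $(\alpha_*-\delta,\alpha_*)$.*

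In class $\mathcal K^+$ the singular term $S$ can be read off from the regular eigencurves. Put

$$A_n=\max(0,-\lambda_n(U_\beta)),\qquad \Lambda_n=\sup_{c<U_{\min}}\max(0,-\lambda_n(c)).$$

Let $w_n(\alpha)$ be the sum of the weights of the zeros of $f_n$, increased by $1$ if

$$\lim_{c\uparrow U_{\min}}f_n(c)=0\quad\text{and}\quad\liminf_{c\uparrow U_{\min}}\frac{f_n(c)}{U_{\min}-c}\ge0.\tag{1}$$

For generic $\alpha$, $w_n$ is the number of times $\lambda_n$ crosses the level $-\alpha^2$ downwards.

**Theorem 2.** *Let $U\in\mathcal K^+$ and $\min U''<\beta<\max U''$. For every $\alpha>0$,*
$$N(\alpha)=\#\{n:\alpha^2<A_n\}-\sum_n w_n(\alpha).\tag{2}$$
*Moreover $\Lambda_n<A_n$ whenever $A_n>0$, and*
$$N(\alpha)\le\#\{n:\Lambda_n<\alpha^2<A_n\}.\tag{3}$$
*Equality holds in (3) if and only if all $w_n(\alpha)\le1$. This is the case whenever $\alpha^2\ge A_2$ or $\alpha^2>\Lambda_1$.*

In particular, under hypothesis (i) alone the unstable set is exactly $\Lambda_1<\alpha^2<A_1$. Hypotheses (ii)–(iv) are unnecessary, and (2) gives the answer when (i) fails.

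The next theorem extends Theorem 4.2 of [14] to any number of jets. For $0\le\beta<1$ put

$$\gamma=\frac14+\sqrt{\frac9{16}-\frac\beta2}\in\left(\tfrac12,1\right],\qquad \beta_+=\frac{\sqrt3-1}2 .$$

**Theorem 3.** *Let $U=\pm\cos y$ on $[0,m\pi]$, where $m\ge2$ is an integer, and let $0\le\beta<1$. Let $d$ be the number of interior maximum points of $U$.*

*(a) For every $\alpha>0$,*
$$N(\alpha)=\#\{1\le n\le m-1:\ \Lambda_n<\alpha^2<1-n^2/m^2\}.$$

*(b) For $n\le d$, we have $\Lambda_n=1-\gamma^2$ if $\beta\le\beta_+$, and $\Lambda_n>1-\gamma^2$ if $\beta>\beta_+$. For $n>d$, we have $\Lambda_n=0$ if $\beta\le1/2$. Thus the count is fully explicit for $\beta\le\beta_+$.*

*(c) If $1-\beta^2\le m^{-4}$, the unstable wave numbers form exactly $m-1$ intervals with disjoint closures.*

For $\beta\ge1$ these flows are stable by Kuo's criterion [8]. The flow of [14] is the case $m=2$, after the rescaling $y\mapsto\pi(y+1)$, $U\mapsto 2U-1$, $\alpha\mapsto\alpha/\pi$, $\beta\mapsto2\beta/\pi^2$. For $m\ge3$ a single symmetry class can carry two negative energy directions, so index counting no longer determines the shape of the eigencurves. We determine it by a monotonicity property of continued fractions.

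The method also applies on the whole line.

**Theorem 4.** *Let $U=\operatorname{sech}^2y$ on $\mathbb R$ and $0<\beta<2/3$. For every $\alpha>0$,*
$$N(\alpha)=\mathbf 1\{6\beta<\alpha^2(4-\alpha^2)\}+\mathbf 1\{6\beta<(1-\alpha^2)(3+\alpha^2)\}.$$

The two neutral curves are classical (Lipps [15]). Theorem 4 proves that there are no other transitions and gives the exact count. I know of only numerical and asymptotic earlier treatments of this question.

## 2. A conserved form and its index

The following form is that of Barston [2] and of [6], adapted to $\beta\ne0$. Write $P(c)=\sum p_kc^k$ and set

$$Q=K^{-1}-\sum_kp_k\sum_{i+j=k-1}U^iGB^j.\tag{4}$$

We write $Q[u,v]=\langle Qu,v\rangle$ and $Q[u]=Q[u,u]$. The number of negative eigenvalues is denoted by $n^-$.

Level sets of $U$ are finite, so $q\neq0$ almost everywhere. Hence multiplication by $q$ is injective and has dense range. Telescoping $B^k-U^k$ gives

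$$qQ=P(B).\tag{5}$$

Also $Bq=qB^*$. Therefore $qQq=P(B)q$ is self-adjoint, and $qQB=BqQ=qB^*Q$. It follows that

$$Q=Q^*,\qquad QB=B^*Q,\qquad \ker Q=\ker P(B).$$

The operator $Q-K^{-1}$ is compact, and its norm tends to $0$ as $\alpha\to\infty$. So $n^-(Q)$ and $\dim\ker Q$ are finite, and both vanish for large $\alpha$.

**Lemma 5.** *If the roots of $P$ are simple, or if no root is an eigenvalue of $B$, then $n^-(Q)=\kappa(\alpha)$.*

*Proof.* We use only that $q=KP(U)$ and that $P$ has real roots. Note that $G$ maps $\ker(B-c_j)$ bijectively onto $\ker(L_{c_j}+\alpha^2)$.

First let the roots be simple, so that $\ker Q=\bigoplus_j\ker(B-c_j)$. Let a dot denote the derivative with respect to $t=\alpha^2$. Then $\dot B=qG^2$, and (5) gives

$$\dot Q=\sum_kp_k\sum_{i+j=k-1}(B^*)^iG^2B^j .$$

If $Bu=c_au$ and $Bv=c_bv$ for two roots $c_a,c_b$, then

$$\langle\dot Qu,v\rangle=\begin{cases}\dfrac{P(c_a)-P(c_b)}{c_a-c_b}\langle Gu,Gv\rangle=0,&a\ne b,\\[2mm] P'(c_a)\langle Gu,Gv\rangle,&a=b.\end{cases}$$

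Thus $\dot Q$ is nondegenerate on $\ker Q$. Its numbers of positive and negative directions there are

$$r_\pm=\sum_{\sigma_j=\pm1}\dim\ker(L_{c_j}+t).$$

By first-order perturbation theory, $n^-(Q)$ increases by $r_+$ when $t$ is slightly decreased, and by $r_-$ when $t$ is slightly increased. By its definition, $\kappa$ behaves in the same way. So $n^-(Q)-\kappa$ is locally constant on $t>0$. It vanishes for large $t$, hence for all $t$.

Now suppose no root is an eigenvalue. Then $Q$ and all $L_{c_j}+\alpha^2$ are invertible. Split each multiple root into nearby simple real roots. Keep $K$ and $U$ fixed, and redefine $q$ as $KP(U)$ for the new polynomial. Then $Q$ changes little in norm. The potential at each new root is uniformly close to the potential at the old root $c_j$. The signs of the new roots near $c_j$ alternate and sum to $\sigma_j$. Hence neither $n^-(Q)$ nor $\kappa$ changes, and the first case applies. ∎

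Let $E_c=\bigcup_r\ker(B-c)^r$. For real $c$ with $P(c)\neq0$, let $k(c)$ be the maximal dimension of a subspace of $E_c$ on which $Q\le0$.

We use Pontryagin's invariant subspace theorem [17; 3, Chapter IX]: *a bounded self-adjoint operator in a Pontryagin space with $\nu$ negative squares has a $\nu$-dimensional nonpositive invariant subspace on which its spectrum lies in the closed upper half-plane.*

**Lemma 6.** *Suppose $\ker\big((B-c_j)P(B)\big)=\ker P(B)$ for every $j$. Then*
$$n^-(Q)=N(\alpha)+\sum_{c\in\mathbb R,\ P(c)\neq0}k(c).$$

*Proof.* The quotient $L^2/\ker Q$, with the form $Q$, is a Pontryagin space with $n^-(Q)$ negative squares. On it $B$ induces a bounded self-adjoint operator $\hat B$. By hypothesis no $c_j$ is an eigenvalue of $\hat B$. If $P(c)\ne0$, then $B-c$ is invertible on $\ker Q$. So the quotient map identifies $E_c$ with the generalized eigenspace of $\hat B$ at $c$.

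The spaces $E_c$ and $E_{c'}$ are $Q$-orthogonal unless $c'=\bar c$. Take the direct sum of all $E_c$ with $\operatorname{Im}c>0$ and of one nonpositive subspace of $E_c$ for each real $c$ with $P(c)\neq0$. This sum is nonpositive and injects into the quotient, so its dimension is at most $n^-(Q)$. This gives "$\ge$".

Decomposing Pontryagin's invariant subspace into generalized eigenspaces gives "$\le$". ∎

## 3. Real eigenvalues

Let $c$ be real, and write $z=U-c$ and $F=\phi/z$. Suppose $P(c)\ne0$. Then $q\neq0$ on $\{z=0\}$, so $G$ maps $\ker(B-c)$ bijectively onto $\mathcal N_c$. For the eigenvector $\omega=qF$, (5) gives

$$Q\omega=P(c)F,\qquad Q[\omega]=P(c)\int q|F|^2.\tag{6}$$

### 3.1 Eigenvalues below the range

The next lemma is an instance of the graphical rule for Krein signatures [7]. The case $\ell=1$ for $\mathcal K^+$ is in [14]. Like Section 2, it does not use the sign of $\beta$.

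**Lemma 7.** *A number $c_0<U_{\min}$ is an eigenvalue of $B$ exactly when it is a zero of some $f_n$. In that case $k(c_0)$ is the weight of this zero.*

*Proof.* We have $B-c=(U-c)(L_c+\alpha^2)G$. This proves the first claim and shows that the eigenspace is one-dimensional.

Let $f_n(c)=\rho(c-c_0)^\ell+\cdots$. Let $\phi_c$ be the real normalized $n$-th eigenfunction of $L_c$, chosen analytic in $c$. Expand

$$\omega(c):=G^{-1}\phi_c=\sum_i\omega_i(c-c_0)^i.$$

Since $(B-c)\omega(c)=f_n(c)(U-c)\phi_c$, the vectors $\omega_0,\dots,\omega_{\ell-1}$ form a Jordan chain. Pairing the same identity with $Q\omega_0$ and using (6) gives

$$(c_0-c)\,Q[\omega(c),\omega_0]=f_n(c)P(c_0)(1+o(1)).$$

Thus $Q[\omega_i,\omega_0]=0$ for $i<\ell-1$, and $Q[\omega_{\ell-1},\omega_0]=-\rho P(c_0)\ne0$. The last relation shows that $\omega_{\ell-1}\notin\operatorname{Ran}(B-c_0)$. So the chain spans $E_{c_0}$.

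For $i+j\le\ell-1$ we have $Q[\omega_i,\omega_j]=Q[\omega_{i+j},\omega_0]$. The Gram matrix is therefore zero above the antidiagonal and equal to $-\rho P(c_0)$ on it. Scaling the remaining entries to zero keeps it invertible, so does not change its inertia. The resulting matrix has $\lceil\ell/2\rceil$ negative eigenvalues if $\rho P(c_0)>0$, and $\lfloor\ell/2\rfloor$ otherwise. ∎

### 3.2 Eigenvalues in or above the range

**Lemma 8.** *Let $\phi\in\mathcal N_c$ be real-valued.*

*(i) $\phi=0$ on $\{U<c\}$. If $\beta=0$, then $\phi\equiv0$.*

*(ii) Let $\Omega$ be a component of $\{U>c\}\cap(y_1,y_2)$ on which $\phi\not\equiv0$. Let $a$ be an endpoint of $\Omega$ with $U(a)=c$. Then one of the following holds:*

* *$a\in\{y_1,y_2\}$, $U'(a)\ne0$ and $\phi'(a)\neq0$;*
* *$U'(a)=0$, $q(a)<0$, and $|F(y)|\to\infty$ as $y\to a$ in $\Omega$.*

*Proof.* Let $a$ be a zero of $z$. Since $\phi\in C^1$ and $F\in L^2$, we have $\phi(a)=0$. If $z'(a)=0$, then also $\phi'(a)=0$. Moreover, from either side,

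$$\liminf_{y\to a}|y-a|\,|F(y)|=0.\tag{7}$$

Where $z\neq0$, the equation reads

$$(z^2F')'=(\alpha^2z^2-\beta z)F.\tag{8}$$

(i) Put $h=z^2F'F=(z\phi'-z'\phi)F$. On a component of $\{z<0\}$,

$$h'=z^2F'^2+(\alpha^2z^2-\beta z)F^2\ge\alpha^2\phi^2.\tag{9}$$

At an endpoint where $z=0$, (7) shows that $h\to0$ along a sequence. Any other endpoint is a wall, where $F=0$. Hence $\phi=0$ on the component. If $\beta=0$, the same argument applies on $\{z>0\}$.

(ii) By (i), $\beta>0$. Say $a$ is the left endpoint. Then $z'>0$ just to the right of $a$. The equation is regular in $\Omega$, so $\phi$ cannot vanish identically on a right neighbourhood of $a$.

Suppose $z'(a)\ne0$. If $\phi'(a)=0$, then

$$|\phi''(y)|\le \frac{C|\phi(y)|}{y-a}\le C\max_{[a,y]}|\phi'|,$$

which forces $\phi=0$ near $a$. So $\phi'(a)\neq0$. If $a$ were interior, then $z<0$ just to its left, and (i) would give $\phi'(a)=0$. So $a$ is a wall.

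Suppose now $z'(a)=0$, so that $\phi(a)=\phi'(a)=0$.

If $q(a)=0$, then $P(c)=0$ and $q/z$ is bounded. This gives $\phi\equiv0$, a contradiction.

If $q(a)>0$, put $\eta=\phi'^2+q\phi^2/z$. Just to the right of $a$,

$$\eta'=2\alpha^2\phi\phi'+q'\phi^2/z-qz'F^2\le C\eta .$$

Since $q\phi^2/z=q\phi F$, (7) gives $\liminf_{y\downarrow a}\eta=0$. Gronwall's inequality then gives $\eta\equiv0$ near $a$, again a contradiction.

Hence $q(a)<0$. Then $U''(a)>0$, and $z$ is comparable to $(y-a)^2$. Near $a$ we have $\phi''=V\phi$ with $V>0$, so $\phi$ has no zero just to the right of $a$. Say $\phi>0$ there. By (8),

$$z^2F'(y)=-\int_a^y(\beta-\alpha^2z)zF<0 .$$

Thus $F$ is decreasing, and so is bounded below by a positive constant near $a$. The same formula now gives $F'\le-\delta/(y-a)$ for some $\delta>0$. Therefore $F\to\infty$. ∎

**Lemma 9.**

*(a) $B$ has no real eigenvalue above $U_{\max}$.*

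*(b) Let $c\in\operatorname{Ran}U$ be an eigenvalue with $P(c)\ne0$. Then $c$ is $U_{\min}$ or a critical value of $U$, and $E_c=\ker(B-c)$.*

*(c) If $c_j>U_{\min}$ is a simple root of $P$, then $E_{c_j}=\ker(B-c_j)$.*

*(d) The set $\mathcal E$ is finite.*

*Proof.* Since $B$ is real, we may work with real functions. Part (a) follows from Lemma 8(i).

(b) Let $0\neq\phi\in\mathcal N_c$, and take $\Omega$ as in Lemma 8(ii). If $c>U_{\min}$, then $\Omega$ has an interior endpoint, which must be a critical point.

In every case $\Omega$ has an endpoint $a$ with $U(a)=c$. Suppose $(B-c)\omega_1=qF$ for some $\omega_1\in L^2$. Then

$$z\omega_1=q(F+G\omega_1).$$

The function $G\omega_1$ is continuous and vanishes at the walls. In both alternatives of Lemma 8(ii), $|F+G\omega_1|$ is therefore bounded below near $a$ in $\Omega$. So $|\omega_1|\ge\delta/|y-a|$ there, which contradicts $\omega_1\in L^2$.

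(c) Put $V=q/z$. It is bounded, and $|V|$ is bounded below near $\{z=0\}$. Suppose $(B-c_j)\omega_0=0$ and $(B-c_j)\omega_1=\omega_0$. With $\phi=G\omega_0$,

$$V\phi=\omega_0=z(\omega_1-VG\omega_1).$$

Hence $\phi/z\in L^2$, that is, $\phi\in\mathcal N_{c_j}$. By Lemma 8(i), $\phi$ vanishes on an interval. Since $V$ is bounded, $\phi\equiv0$.

(d) Each $L_{c_j}$ has finitely many negative eigenvalues. By (b), it remains to show that a fixed $c\in\operatorname{Ran}U$ with $P(c)\neq0$ is an eigenvalue for only finitely many $\alpha$.

Consider the components $\Omega$ that carry a nonzero mode for some $\alpha$. By Lemma 8(ii), $q/z\le C/\operatorname{dist}(y,\partial I)$ on their union. Modes belonging to different $\alpha$ are orthogonal in $L^2$, by integration by parts. So every $\phi$ in their span satisfies

$$\|\phi'\|^2\le\int\frac{q|\phi|^2}{z}\le C'\|\phi'\|\,\|\phi\|,$$

where the last step is Hardy's inequality. Since $H_0^1$ embeds compactly in $L^2$, the span is finite-dimensional. ∎

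## 4. Proof of Theorem 1

(a) The set $\mathcal E$ is finite by Lemma 9(d). If $\alpha\notin\mathcal E$, every $B-c_j$ is injective. The formula follows from Lemmas 5, 6, 7 and 9(a).

(b) Lemma 9(c) verifies the hypothesis of Lemma 6. By Lemma 9(b) and (6), the eigenvalues in $\operatorname{Ran}U$ contribute exactly $S(\alpha)$. Lemmas 5, 7 and 9(a) give the other terms.

(c) Set $\alpha_*=0$ if no $\lambda_1(c_j)$ is negative. For positive $\alpha\ge\alpha_*$ we have $0\le N\le\kappa\le0$, so the flow is stable.

Now let $\alpha_*>0$. Since $\kappa(\alpha_*)=0$, we have $Q\ge0$ at $\alpha_*$, and $\lambda_1(c_j)>-\alpha_*^2$ whenever $\sigma_j=-1$. Hence $\kappa\ge1$ just below $\alpha_*$.

Suppose $N(\alpha_i)=0$ along a strictly increasing sequence $\alpha_i\to\alpha_*$. By (a), $R(\alpha_i)\ge1$ for large $i$. The proof of Lemma 7 then gives unit eigenvectors $u_i$, with eigenvalues below $U_{\min}$, such that $Q_{\alpha_i}[u_i]\le0$.

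Pass to a subsequence along which $u_i\rightharpoonup u$ and the eigenvalues converge to some $c\le U_{\min}$. Since $K^{-1}$ is uniformly positive and $Q-K^{-1}$ is compact, we get $u\neq0$ and $Q_{\alpha_*}[u]\le0$. Thus $u\in\ker Q=\ker P(B)$ at $\alpha_*$. But $Bu=cu$ and $P(c)\ne0$, a contradiction. ∎

## 5. Proof of Theorem 2

Let $U\in\mathcal K^+$. Apply the definition with $\beta=U''(y')$ for each $y'\in I$. This shows that $U''=g(U)$ with $g$ continuous and strictly decreasing. Hence $U'^2=\Phi(U)$, where $\Phi'=2g$ and $\Phi\ge0$ is strictly concave. So all critical points are nondegenerate global extrema, and there are finitely many.

Here $P(c)=c-U_\beta$ with $U_{\min}<U_\beta<U_{\max}$. Theorem 1(b) therefore gives

$$N(\alpha)=\#\{n:\alpha^2<A_n\}-R(\alpha)-k(U_{\min}).\tag{10}$$

It remains to compute $k:=k(U_{\min})$. Put $z=U-U_{\min}$ and $f_n^\varepsilon=f_n(U_{\min}-\varepsilon)$ for $\varepsilon>0$. For $0\le\varepsilon\le1$ define

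$$M_\varepsilon[\phi]=\int\Big(|\phi'|^2+\alpha^2|\phi|^2-\frac{q|\phi|^2}{z+\varepsilon}\Big).$$

Since $q<0$ on $\{z=0\}$, there are constants $C,\delta>0$ with

$$M_\varepsilon[\phi]+C\|\phi\|^2\ge\|\phi'\|^2+\delta\int\frac{|\phi|^2}{z+\varepsilon}.\tag{11}$$

So $M_0$ is a closed form on $\mathcal D=\{\phi\in H_0^1:\int|\phi|^2/z<\infty\}$. It has discrete spectrum $f_1^0\le f_2^0\le\cdots$.

By (11) and Fatou's lemma we have the following compactness property.

> (C) If $\|\phi_\varepsilon\|=1$ and $M_\varepsilon[\phi_\varepsilon]$ is bounded as $\varepsilon\to0$, then a subsequence converges uniformly to some $\phi\in\mathcal D$. Along this subsequence, $M_0[\phi]\le\liminf M_\varepsilon[\phi_\varepsilon]$.

Also $M_\varepsilon\to M_0$ pointwise on $\mathcal D$. The min–max principle now gives $f_n^\varepsilon\to f_n^0$.

Let $Z_-$ and $Z_0$ be the negative and null spectral subspaces of $M_0$. Put

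$$\Pi[\phi]=\int \frac{q|\phi|^2}{z^2}\in[-\infty,\infty).$$

Then $\mathcal N:=\mathcal N_{U_{\min}}$ equals $\{\phi\in Z_0:\Pi[\phi]>-\infty\}$. The inclusion "$\subset$" follows by integration by parts. Conversely, such a $\phi$ has $\phi/z\in L^2$, so it is $H^2$ between the zeros of $z$. Its one-sided derivatives vanish at interior zeros, because $z$ vanishes there to second order. So $\phi\in H^2$.

Since $P(U_{\min})<0$, we can write $\mathcal N=\mathcal N^-\oplus\mathcal N^+$, where $\Pi$ is negative definite on $\mathcal N^-$, $\Pi\ge0$ on $\mathcal N^+$, and $\dim\mathcal N^+=k$.

**Lemma 10.** *Let $l=\dim Z_-+\dim Z_0-k$. There is $\delta>0$ such that, as $\varepsilon\downarrow0$,*
$$f_n^\varepsilon\le-\delta\varepsilon\quad(n\le l),\qquad f_n^\varepsilon\ge-o(\varepsilon)\quad(n>l).$$
*If $\Pi$ is positive definite on $\mathcal N^+$, then $f_n^\varepsilon>0$ for $n>l$ and small $\varepsilon$.*

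*Proof. Upper bound.* Let $Z$ be the sum of $\mathcal N^-$ and a complement of $\mathcal N$ in $Z_0$. Then $\Pi<0$ on $Z\setminus\{0\}$. Let $q_\pm$ be the positive and negative parts of $q$. For $0<\varepsilon\le\eta$ we have, on $\mathcal D$,

$$M_\varepsilon\le M_0+\varepsilon\Pi^\eta,\qquad \Pi^\eta[\phi]=\int\frac{q_+|\phi|^2}{z^2}-\int\frac{q_-|\phi|^2}{z(z+\eta)} .$$

As $\eta\downarrow0$, $\Pi^\eta$ decreases to $\Pi$. The unit sphere of $Z$ is compact, so some $\Pi^\eta$ is negative definite on $Z$. For small $\varepsilon$ it follows that $M_\varepsilon\le-\delta\varepsilon\|\cdot\|^2$ on the $l$-dimensional space $Z_-\oplus Z$.

*Lower bound.* Let $h\in H_0^1$ be $L^2$-orthogonal to $Z_-\oplus Z_0$. By (C), $M_\varepsilon[h]\ge\delta\|h\|^2$ for small $\varepsilon$. Then (11) gives $\int|h|^2/(z+\varepsilon)\le CM_\varepsilon[h]$.

For $\phi\in\mathcal N^+$ and $F=\phi/z$, the equation gives

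$$M_\varepsilon[\phi,h]=\varepsilon\int\frac{qF\bar h}{z+\varepsilon},\qquad M_\varepsilon[\phi]=\varepsilon\int q|F|^2\frac{z}{z+\varepsilon}.$$

By the Cauchy–Schwarz inequality,

$$2|M_\varepsilon[\phi,h]|\le\tfrac12M_\varepsilon[h]+C\varepsilon\int|F|^2\frac{\varepsilon}{z+\varepsilon}.$$

Dominated convergence, which is uniform on the unit sphere of the finite-dimensional space $\mathcal N^+$, now yields

$$M_\varepsilon[\phi+h]\ge\varepsilon\Pi[\phi]-o(\varepsilon)\|\phi\|^2+\tfrac\delta2\|h\|^2 .$$

The functions $\phi+h$ form a subspace of codimension $l$ in $H_0^1$. The min–max principle gives both lower bounds. ∎

By Lemma 10, exactly $k$ indices $n$ satisfy (1). So (10) is (2).

Next we show that

$$w_n(\alpha)\ge1\iff\alpha^2\le\Lambda_n.\tag{12}$$

If $f_n$ has a zero, then $f_n>0$ to the left of its first zero. Since $P<0$ there, that zero has weight $\lceil\ell/2\rceil\ge1$. If $f_n$ has no zero and $\alpha^2\le\Lambda_n$, then $f_n>0$ and $f_n\to0$ at $U_{\min}$, so (1) holds. If $\alpha^2>\Lambda_n$, then $\inf f_n>0$ and $w_n=0$. This proves (12).

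If $\Lambda_n>0$, take $\alpha^2=\Lambda_n$. Then $w_1,\dots,w_n\ge1$, and (2) with $N\ge0$ forces $A_n>\Lambda_n$. So $\Lambda_n\le A_n$ always, with strict inequality if $A_n>0$.

Now (2) and (12) give (3) and its equality condition. If $\alpha^2\ge A_2$, then (2) gives $\sum w_n\le1$. If $\alpha^2>\Lambda_1$, all $w_n$ vanish. This proves Theorem 2. ∎

## 6. Proof of Theorem 3

Here $q=U+\beta$, $K=1$, $P(c)=c+\beta$ and $Q=1-G$. Also $A_n=\max(0,1-n^2/m^2)$. For $c<-1$ write $b=-c$ and $\mu=b-\beta$, so that

$$L_c=-\partial_y^2-1+\frac{\mu}{U+b}.\tag{13}$$

By Theorem 2, part (a) amounts to showing that $w_n\le1$ for all $n$.

### 6.1 The shape of the eigencurves

**Proposition 11.** *Let $\alpha>0$ and $|\beta|<1$. At every multiple zero of $f_n$ in $(-\infty,-1)$ we have $f_n''>0$.*

*Proof.* **Step 1: symmetry classes.** For $\theta\in\frac1m\mathbb Z\cap[0,\frac12]$, let $H_\theta$ be the closed span of the functions $\sin((k+\theta)y)$, $k\in\mathbb Z$. These spaces decompose $L^2$ orthogonally, and they reduce both $\partial_y^2$ and multiplication by $U$.

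The number $\kappa_\theta=n^-(Q|_{H_\theta})$ counts the distinct frequencies $\xi=|k+\theta|>0$ with $\xi^2+\alpha^2<1$. Thus $\kappa_\theta\le2$, with equality exactly when

$$0<\theta<\tfrac12,\qquad(1-\theta)^2+\alpha^2<1.\tag{14}$$

By simplicity and continuity, the eigenfunctions along each eigencurve stay in one $H_\theta$. So do the Jordan chains of Lemma 7. The corresponding generalized eigenspaces are mutually $Q$-orthogonal, and $Q$ is nondegenerate on each. Hence the zeros of all the curves belonging to $H_\theta$ have total weight at most $\kappa_\theta$.

Let $f=f_n$ be the $i$-th curve of $H_\theta$, and suppose it has a multiple zero. The $i-1$ lower curves of $H_\theta$ also have zeros, so each has total weight at least one. Unless $(i,\kappa_\theta)=(1,2)$, the zeros of $f$ therefore have total weight exactly one. A multiple zero has positive weight, so it must then be the first zero of $f$. This gives $\lceil\ell/2\rceil=1$, so $\ell=2$ and $f''>0$.

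From now on assume (14), and let $f$ be the lowest curve of $H_\theta$. We fix $\beta$ and let primes denote $\partial_\mu$.

**Step 2: a Jacobi matrix.** On $H_\theta$ put

$$D=-\partial_y^2+\alpha^2-1,\qquad W=\frac{U+b}\mu,\qquad M=D+W^{-1},\qquad T=W+D^{-1}.$$

Then $M=L_c+\alpha^2$. The operator $C=W^{-1/2}D^{-1}W^{-1/2}$ is compact and injective, with exactly two negative eigenvalues. We have

$$W^{1/2}MW^{1/2}=C^{-1}+1,\qquad W^{-1/2}TW^{-1/2}=1+C.$$

Hence $M$ has exactly $2-n^-(T)$ nonpositive eigenvalues. Also

$$T^{-1}=W^{-1}-W^{-1}M^{-1}W^{-1}.\tag{15}$$

For $U=\pm\cos y$ use the orthogonal basis $(\mp1)^k\sin((k+\theta)y)$, whose elements have equal norms. In this basis $2\mu T$ is a Jacobi matrix. Its off-diagonal entries are $-1$, and its diagonal entries are $2\beta+\mu e(|k+\theta|)$, where

$$e(\xi)=2+\frac{2}{\xi^2+\alpha^2-1}.$$

We have $e(1-\theta)<e(\theta)<0$. On $\xi>1$, $e$ is decreasing and greater than $2$.

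We eliminate the two tails $k\ge1$ and $k\le-2$ by continued fractions, a device that goes back to Meshalkin and Sinai [16]. For $\xi>1$ let $J_\xi$ be the Jacobi matrix on $\ell^2(\mathbb N_0)$ with off-diagonal entries $-1$ and diagonal entries $2\beta+\mu e(\xi+j)$. The diagonal entries exceed $2b>2$, so $J_\xi$ is positive definite. By the Neumann series, the entries of $J_\xi^{-1}$ are positive and decrease when the diagonal increases. Put

$$v=J_\xi^{-1}\delta_0,\qquad t_\xi=v_0,\qquad\tau_\xi=t_\xi-\mu t_\xi',$$

where $\delta_0$ is the first basis vector.

The Schur complement of $2\mu T$ on the indices $k=0,-1$ is

$$\Sigma=-\begin{pmatrix}X&1\\1&Y\end{pmatrix},\qquad
\begin{aligned}X&=t_{1+\theta}+\mu|e(\theta)|-2\beta,\\ Y&=t_{2-\theta}+\mu|e(1-\theta)|-2\beta,\end{aligned}$$

and $n^-(T)=n^-(\Sigma)$.

At a zero of $f$ of order $\ell$, $M^{-1}$ has a pole of order $\ell$. By (15) and block inversion, so does $\Sigma^{-1}$. Thus $XY-1$ vanishes to order exactly $\ell$. At this zero $n^-(\Sigma)=1$, so $X,Y>0$. Nearby,

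$$f>0\iff n^-(\Sigma)=2\iff XY>1.$$

It therefore suffices to prove

$$X,Y>0,\quad XY=1,\quad(XY)'=0\quad\Longrightarrow\quad(XY)''>0.\tag{16}$$

**Step 3: four properties of the tails.**

(T1) *$0<t_\xi<1$, and $t_\xi$ increases with $\xi$.* This follows from monotonicity in the diagonal. The constant diagonal $2b$ gives the value $b-\sqrt{b^2-1}<1$.

(T2) *$t_\xi'<0$ and $t_\xi t_\xi''\ge2t_\xi'^2$.* Let $\Delta=\operatorname{diag}(e(\xi+j))$. Then $t_\xi'=-\langle\Delta v,v\rangle$ and $t_\xi''=2\langle J_\xi^{-1}\Delta v,\Delta v\rangle$. Apply the Cauchy–Schwarz inequality for the form $\langle J_\xi^{-1}\cdot,\cdot\rangle$ to $\delta_0$ and $\Delta v$.

(T3) *$\tau_\xi$ is nondecreasing in $\xi$.* We have $\partial_\xi t_\xi=\mu\Gamma$, where $\Gamma=\sum_j|\partial_\xi e(\xi+j)|\,v_j^2$. Each $v_j$ is positive and decreasing in $\mu$, so $\Gamma'\le0$. Hence $\partial_\xi\tau_\xi=-\mu^2\Gamma'\ge0$.

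(T4) *If $\tau_{\xi+1}>2\beta$, then $t_\xi''>2|t_\xi'|/\mu$.* Apply $1-\mu\partial_\mu$ to the recursion $1/t_\xi=2\beta+\mu e(\xi)-t_{\xi+1}$. This gives

$$\frac{t_\xi-\mu|t_\xi'|}{t_\xi^2}=2\beta-\tau_{\xi+1}<0 .$$

So $|t_\xi'|/t_\xi>1/\mu$, and (T2) gives the claim.

**Step 4: proof of (16).** Put $\nu=Y'/Y=-X'/X$. Then

$$(XY)''=\frac{X''}{X}+\frac{Y''}{Y}-2\nu^2 ,$$

and $X'',Y''>0$ by (T2). By (T1), $X<Y$. Hence $Y>1>t_{2-\theta}$.

Suppose $\nu\le0$. Then $|Y'|\le|t_{2-\theta}'|$, and (T2) gives

$$\frac{Y''}{Y}\ge\frac{2t_{2-\theta}'^2}{t_{2-\theta}Y}\ge2\nu^2.$$

Suppose $\nu>0$. Then $X'<0$, so $\tau_{1+\theta}-2\beta=X-\mu X'>0$. Since $1+\theta<2-\theta<2+\theta$, (T3) gives

$$\tau_{2-\theta}>2\beta,\qquad\tau_{2+\theta}>2\beta.$$

The first inequality says that $Y-\mu Y'>0$, that is, $\nu<1/\mu$. The second allows us to apply (T4):

$$X''=t_{1+\theta}''>\frac{2|t_{1+\theta}'|}{\mu}>\frac{2|X'|}{\mu}=\frac{2\nu X}{\mu}>2\nu^2X .$$

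In both cases $(XY)''>0$. ∎

Now fix $\alpha$ and $n$, and regard $f_n$ as a function of $(\beta,b)\in\mathbb R\times(1,\infty)$. With $\phi$ the normalized eigenfunction,

$$\partial_\beta f_n=-\int\frac{\phi^2}{U+b}\le-\frac1{1+b},\qquad \partial_bf_n=\int\frac{(\beta+U)\phi^2}{(U+b)^2}.$$

So the zero set of $f_n$ is an analytic graph $\beta=\beta_n(b)$. The function $f_n$ has the sign of $\beta_n(b)-\beta$, and

$$|\beta_n(b)-\beta|\le(1+b)|f_n(\beta,b)|.\tag{17}$$

For each $\beta$, $f_n>0$ when $b$ is large. Hence $\beta_n(b)\to\infty$ as $b\to\infty$.

At a critical point of $\beta_n$ we have $\partial_bf_n=0$, which forces $|\beta_n|<1$. Proposition 11 then shows that the point is a nondegenerate minimum. Therefore:

> (U) Either $\beta_n'>0$ on $(1,\infty)$, or there is $b_*$ with $\beta_n'<0$ on $(1,b_*)$ and $\beta_n'>0$ on $(b_*,\infty)$.

Fix $\beta\in[0,1)$ again. A zero of $f_n$ with $\beta_n'<0$ is simple and has $\partial_cf_n>0$, so its weight is $0$. By (U) there is at most one other zero, and its order is at most two. **Hence the zeros of $f_n$ have total weight at most one.**

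### 6.2 The endpoint

The eigenfunction below was found by Kuo [9], and the threshold $\beta_+$ was found in [14].

The form $M_0$ of Section 5 splits over the components of $\{U>-1\}$. On each component it corresponds to the operator

$$-\partial_y^2-1+\frac{1-\beta}{1+U},\tag{18}$$

shifted by $\alpha^2$. There are $d$ components of length $2\pi$, and any others have length $\pi$. Compare (18) with $-\partial_y^2-1$. It has no negative eigenvalue on a short component, and at most one on a long component.

On a long component write $1+U=2s^2$, with $s=\sin(x/2)$ and $0<x<2\pi$. Since $1-\beta=\gamma(2\gamma-1)$, the function $s^{2\gamma}$ is the ground state of (18), with eigenvalue $\gamma^2-1$. So (1) can hold only if

$$\beta>0,\qquad\alpha^2=1-\gamma^2,\qquad n\le d .$$

Assume these conditions. Then $Z_-=0$, and $Z_0$ is spanned by $d$ copies of $s^{2\gamma}$ on disjoint components. We have

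$$\Pi[s^{2\gamma}]=\frac14\int_0^{2\pi}\big(2s^{4\gamma-2}-\gamma(2\gamma-1)s^{4\gamma-4}\big)\,dx .$$

This is $-\infty$ for $\gamma\le3/4$. For $\gamma>3/4$ we use $\int s^{4\gamma-2}=\frac{4\gamma-3}{4\gamma-2}\int s^{4\gamma-4}$, which shows that it is a positive multiple of $(1-\gamma)(4\gamma^2-3)$. Thus $\Pi$ is positive definite on $Z_0$ for $\beta<\beta_+$, and negative on $Z_0\setminus\{0\}$ for $\beta>\beta_+$.

*Case $\beta>\beta_+$.* Here $k=0$, so (1) fails. Lemma 10 also gives $f_n<0$ near $b=1$. Hence $\Lambda_n>1-\gamma^2$.

*Case $0<\beta<\beta_+$.* Lemma 10 gives $f_n>0$ near $b=1$, so $\beta_n(b)>\beta$ there. By (17), $\beta_n(b)\to\beta$ as $b\downarrow1$. This excludes the second alternative in (U). So $\beta_n>\beta$ everywhere, that is, $f_n>0$ everywhere. Hence $w_n=1$ and $\Lambda_n=1-\gamma^2$.

*Case $\beta=\beta_+$.* Pass to the limit in the previous case along the curve $\alpha^2=1-\gamma^2$. This gives $f_n\ge0$. So $\beta_n\ge\beta$, and again $\beta_n(b)\to\beta$ as $b\downarrow1$. As before, $\beta_n'>0$ and $f_n>0$ everywhere, with the same conclusions.

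Thus $w_n\le1$ in all cases, which proves (a). We have also proved the statement in (b) for $n\le d$ and $\beta>0$. For $\beta=0$, Lemma 8(i) gives $\Lambda_n=0=1-\gamma^2$.

### 6.3 The remaining assertions

Let $\beta\le1/2$ and $b>1$. On each interval between consecutive extrema of $U$, let $x\in[0,\pi]$ be the distance from the minimum point. Put $z=b-\cos x$ and $\chi=z^{1/2}\cos(x/2)$. Then $\chi>0$ on $[0,\pi)$, $\chi'(0)=\chi(\pi)=0$, and

$$L_c\chi=\Big(\frac14+\frac{\sin^2x}{4z^2}+\frac{1/2-\beta}{z}\Big)\chi>0\quad\text{on }[0,\pi).$$

Pair this with the positive ground state for a Neumann condition at $0$ and a Dirichlet condition at $\pi$. It follows that the lowest eigenvalue of that problem is positive.

So the form of $L_c$ is positive on the functions in $H_0^1(I)$ that vanish at the $d$ interior maxima. These form a subspace of codimension $d$, so $\lambda_{d+1}(c)>0$. This completes (b).

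For (c), take $b=1/\beta$. Then

$$\int_I\frac{\mu}{U+b}=\frac{m\pi\mu}{\sqrt{b^2-1}}=m\pi\sqrt{1-\beta^2}.$$

A normalized function in the span of $\sin(jy/m)$, $1\le j\le n$, satisfies $\|\phi\|_\infty^2\le2n/(m\pi)$. By (13) and the min–max principle,

$$\lambda_n(-b)\le\frac{n^2}{m^2}-1+2n\sqrt{1-\beta^2}<\frac{(n+1)^2}{m^2}-1 .$$

So $A_{n+1}<\Lambda_n<A_n$ for $1\le n\le m-1$. Together with (a), this proves (c). ∎

## 7. Proof of Theorem 4

Now $G$ and $B$ act on $L^2(\mathbb R)$. Since $U''=4U-6U^2$, we have $q=P(U)$ with $P(c)=6c^2-4c+\beta$. Its roots are

$$c_\pm=\frac{2\pm s}6\in(0,1),\qquad s=\sqrt{4-6\beta},$$

and their signs are $\sigma_\pm=\pm1$. Formula (4) becomes

$$Q=1+4G-6(UG+GU)+6GqG.$$

This is a compact perturbation of $1+4G+6\beta G^2\ge1$, and $Q\to1$ in norm as $\alpha\to\infty$. So the proofs of Lemma 5 (for simple roots) and Lemma 6 apply unchanged.

We have $L_{c_\pm}=-\partial_y^2-6\operatorname{sech}^2y+2\mp s$. The operator $-\partial_y^2-6\operatorname{sech}^2y$ has the well-known spectrum $\{-4,-1\}\cup[0,\infty)$, and both eigenvalues are simple. Hence

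$$n^-(Q)=\mathbf 1\{\alpha^2<2+s\}+\mathbf 1\{\alpha^2<s-1\}-\mathbf 1\{\alpha^2\le2-s\}.$$

This is the expression in Theorem 4. By Lemma 6, it suffices to show that $B$ has no real eigenvalue other than $c_\pm$, and no nontrivial Jordan chain at $c_\pm$.

Let $\phi\in H^2(\mathbb R)$ be a real solution of the Rayleigh–Kuo equation with real $c$. If $c\neq0$, the function $h=\phi\phi'-z'\phi^2/z$ in (9) tends to $0$ at $\pm\infty$.

*Case $c>0$.* If $\phi\in\mathcal N_c$, the proof of Lemma 8(i) gives $\phi=0$ on $\{U<c\}$. Every $c\in(0,1)$ is a regular value, so the first part of the proof of Lemma 8(ii) gives $\phi\equiv0$. Thus $\mathcal N_c=0$ for all $c>0$. This excludes positive eigenvalues other than $c_\pm$. As in Lemma 9(c), it also excludes nontrivial Jordan chains at $c_\pm$.

*Case $c\le-\beta/\alpha^2$.* Here $\alpha^2z^2-\beta z>0$ on $\mathbb R$. Integrating the identity for $h'$ in (9) gives $\phi\equiv0$.

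*Case $-\beta/\alpha^2<c\le0$.* Here $\phi''+V\phi=0$, where $V=P(U)/(U-c)-\alpha^2$ is positive and increasing for large $y$. The function

$$\phi'^2+V\phi^2=\phi'^2-\phi\phi''$$

is integrable. For large $y$ it is nonnegative, and its derivative is $V'\phi^2\ge0$. So it vanishes for large $y$, and $\phi\equiv0$.

Therefore $N(\alpha)=n^-(Q)$. ∎
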